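\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{proofclaim}{\par\noindent{\it Proof of claim.}\ }
  {\strut\hfill$\lozenge$\par\vspace{2ex}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\bid}{\overleftrightarrow}
\newcommand{\ind}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of a lower bound on the number of arcs\\ in $4$-dicritical oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
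\maketitle

\begin{abstract}
A digraph is $4$-dicritical if it is minimal among the digraphs whose vertices
cannot be split into three sets inducing acyclic subdigraphs.
Havet, Picasarri-Arrieta, and Rambaud proved that a $4$-dicritical oriented graph
of order $n$ has at least $(\frac{10}{3}+\frac{1}{51})n-1$ arcs, which settles the
case $k=4$ of a conjecture of Kostochka and Stiebitz.

We give a short and self-contained proof of the stronger bound
$(\frac{10}{3}+\frac{1}{15})n-1$. The same argument shows that a $4$-dicritical
digraph with $\frac{10}{3}n-\frac{4}{3}$ arcs is bidirected. From this we recover
their characterisation of these digraphs, and their general bound for
$4$-dicritical digraphs that are not $4$-Ore.
\end{abstract}

\section{Introduction}

For a graph $G$, we write $n(G)$ and $m(G)$ for its numbers of vertices and edges.
It is {\bf $k$-critical} if its chromatic number is $k$ and all its proper
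subgraphs are $(k-1)$-colourable. The question of how few edges such a graph can
have goes back to Dirac~\cite{Dirac}. For $k=4$, the sparsest examples arise as
follows. Take disjoint graphs $G_1$ and $G_2$, delete an edge $xy$ of $G_1$ and a
vertex $z$ of $G_2$, divide the neighbours of $z$ into two non-empty parts, and
join $x$ to one part and $y$ to the other. The result is an {\bf Ore-composition}
of $G_1$ and $G_2$ with {\bf split vertex} $z$. The graphs generated from $K_4$ by
this operation are called {\bf $4$-Ore}.

\begin{theorem}[Kostochka and Yancey~\cite{KYshort,KYbrooks}]\label{thm:KY}
A $4$-critical graph $G$ satisfies $m(G)\geq \frac{5n(G)-2}{3}$, with equality if
and only if $G$ is $4$-Ore.
\end{theorem}

Our digraphs are finite and have neither loops nor parallel arcs. A digraph $D$
has vertex set $V(D)$, order $n(D)$, and $m(D)$ arcs. The {\bf digon} $[u,v]$
consists of the two arcs $uv$ and $vu$. An {\bf oriented graph} has no digon, while
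in a {\bf bidirected} digraph every arc lies in a digon. Turning the edges of a
graph $G$ into digons gives the bidirected digraph $\bid{G}$, which we call
{\bf $4$-Ore} when $G$ is. A {\bf $k$-dicolouring} of $D$ assigns colours from
$[k]=\{1,\dots,k\}$ to its vertices so that no directed cycle is monochromatic.
The least $k$ for which this is possible is the {\bf dichromatic number} $\dic(D)$,
introduced by Neumann-Lara~\cite{NL}. We call $D$ {\bf $k$-dicritical} if
$\dic(D)=k$ and all its proper subdigraphs are $(k-1)$-dicolourable.

Write $d_k(n)$ for the least number of arcs of a $k$-dicritical digraph of order
$n$, and $o_k(n)$ for the same quantity restricted to oriented graphs. Kostochka and
Stiebitz~\cite{KS} proved that $d_4(n)\geq\frac{10}{3}n-\frac43$, and predicted
that forbidding digons always costs a constant factor.

\begin{conjecture}[Kostochka and Stiebitz~\cite{KS}]\label{conj:KS}
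For each $k\geq 3$, we have $\liminf_{n\to\infty} o_k(n)/d_k(n)>1$.
\end{conjecture}

Aboulker, Bellitto, Havet, and Rambaud~\cite{ABHR} settled the case $k=3$. The
case $k=4$ follows from the next result.

\begin{theorem}[Havet, Picasarri-Arrieta, and Rambaud~\cite{HPR}]\label{thm:HPR}
Every $4$-dicritical oriented graph of order $n$ has at least
$\left(\frac{10}{3}+\frac{1}{51}\right)n-1$ arcs.
\end{theorem}

The only proof we know of is the original one. It develops the structure of
$4$-Ore digraphs, relies on the equality case of Theorem~\ref{thm:KY}, and then
analyses a minimum counterexample in twenty-two claims. The proof below has five
claims, uses no outside result, and gives a better constant.

\begin{theorem}\label{thm:oriented}
Every $4$-dicritical oriented graph of order $n$ has at least
$\left(\frac{10}{3}+\frac{1}{15}\right)n-1$ arcs.
\end{theorem}

As in~\cite{ABHR,HPR}, we use the potential method, and the induction has to range
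over digraphs with digons. A {\bf cover} of a digraph $D$ is a set
$Z\subseteq V(D)$ containing an end of every digon, and $\tau(D)$ is the least size
of a cover. Fix a real number $\lambda$ with $0\leq\lambda<\frac15$. With respect
to a cover $Z$, the {\bf weight} of a vertex $v$ and the {\bf potential} of $D$ are
\[
w(v)=\begin{cases}10-2\lambda&\text{if }v\in Z,\\ 10+\lambda&\text{if }v\notin Z,\end{cases}
\qquad\qquad
\rho(D)=\sum_{v\in V(D)}w(v)-3m(D).
\]

\begin{theorem}\label{thm:potential}
For every $4$-dicritical digraph $D$ and every cover of $D$, we have
$\rho(D)\leq 4-5\lambda$. Equality can hold only if $D$ is bidirected.
\end{theorem}

Let us indicate where the proof comes from. Its plan is that of the short proof by
Kostochka and Yancey~\cite{KYshort} of the inequality in Theorem~\ref{thm:KY}:
Claims~\ref{cl:extension}, \ref{cl:digon}, \ref{cl:gap} and~\ref{cl:two} are
weighted, directed versions of their steps. The method was first applied to
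$4$-dicritical digraphs in~\cite{KS}. The reduction in Claim~\ref{cl:contract} is
the one used in~\cite{HPR} against ``chelou'' arcs. Correcting the potential by a
term that counts disjoint cliques is an idea of Postle~\cite{Postle}, adapted to
digons in~\cite{ABHR,HPR}, and potentials with several vertex weights appear for
instance in~\cite{CY}.

Two changes make the proof short. First, we measure digons by a cover instead of a
packing. Contracting the colour classes of a subdigraph puts up to three vertices
into the cover, and $\bid{K_4}$ needs three vertices in its cover too. This lets us
take the potential of $\bid{K_4}$ as a bound for all $4$-dicritical digraphs, so
there is no exceptional family to carry through the induction. Second, we give each
vertex separate charges for its in-degree and its out-degree. This removes the need
to classify the vertices of degree $6$ and $7$.

\medskip

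Take a minimum cover in Theorem~\ref{thm:potential} and let $\lambda$ tend to
$\frac15$. We obtain the following bound, whose case $\tau(D)=0$ is
Theorem~\ref{thm:oriented}.

\begin{corollary}\label{cor:tau}
Every $4$-dicritical digraph $D$ satisfies
$m(D)\geq\frac{17}{5}n(D)-\frac15\tau(D)-1$.
\end{corollary}

For $\lambda=0$, Theorem~\ref{thm:potential} says that the integer $10n(D)-3m(D)$
is at most $4$, and that it equals $4$ only if $D=\bid{G}$ for some graph $G$,
which is then $4$-critical. Applying Theorem~\ref{thm:KY} to $G$ gives the
characterisation found in~\cite{HPR}.

\begin{corollary}\label{cor:ore}
A $4$-dicritical digraph $D$ has exactly $\frac{10}{3}n(D)-\frac43$ arcs if it is
$4$-Ore, and at least $\frac{10}{3}n(D)-1$ arcs otherwise.
\end{corollary}

Section~\ref{sec:prelim} collects three elementary facts, and
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:potential}. In
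Section~\ref{sec:packing}, which is not needed for Theorem~\ref{thm:oriented}, we
deduce the general bound of~\cite[Theorem~8]{HPR} for digraphs that are not
$4$-Ore. We also show that the estimate given there for $4$-Ore digraphs is false
as stated, and we correct it.

\section{The \texorpdfstring{$4$}{4}-dicritical digraphs and their properties}\label{sec:prelim}

Let $D$ be a digraph and $R\subseteq V(D)$. We write $D\ind{R}$ for the subdigraph
induced by $R$, and $D-R$ for the one induced by $V(D)\setminus R$. The
{\bf boundary} $\partial(R)$ consists of the vertices of $R$ with an in- or
out-neighbour outside $R$. Adding and deleting a set $F$ of arcs give $D\cup F$ and
$D\setminus F$. An arc $xy$ is {\bf tight} if $d^+(x)=d^-(y)=3$.

Two remarks will be used throughout. A digraph with no $3$-dicolouring contains a
$4$-dicritical subdigraph. A vertex whose colour is absent from its
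out-neighbourhood, or from its in-neighbourhood, lies on no monochromatic directed
cycle.

\begin{lemma}\label{lem:basic}
Let $D$ be a $4$-dicritical digraph.
\begin{enumerate}[label=(\roman*)]
\item All in-degrees and out-degrees are at least $3$. Hence $D=\bid{K_4}$ or
$n(D)\geq5$.
\item If $R\subsetneq V(D)$ and $|R|\geq2$, then $|\partial(R)|\geq2$.
\item If $xy$ is tight, then every $3$-dicolouring of $D-\{x,y\}$ uses exactly two
colours on $N^+(x)\setminus\{y\}$, and exactly the same two on
$N^-(y)\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $v$ had at most two in-neighbours or at most two out-neighbours, then any
$3$-dicolouring of $D-\{v\}$ would extend to $D$.

(ii) Otherwise $D\ind{R}$ and $D-(R\setminus\partial(R))$ are proper subdigraphs
with at most one common vertex, and each directed cycle lies in one of them. After
permuting colours, their $3$-dicolourings combine into one of $D$.

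(iii) Let $L_x$ and $L_y$ be the sets of colours absent from $N^+(x)\setminus\{y\}$
and from $N^-(y)\setminus\{x\}$. Both are non-empty. Giving $x$ and $y$ distinct
colours from $L_x$ and $L_y$ would yield a $3$-dicolouring of $D$. So no such choice
exists, and $L_x=L_y$ is a singleton.
\end{proof}

\section{Proof of Theorem~\ref{thm:potential}}\label{sec:proof}

Set $P=4-5\lambda$. A digraph $H$ with a given cover is {\bf $t$-dense} if
$\rho(H)<t$, or if $\rho(H)=t$ and $H$ is bidirected. We have to show that every
$4$-dicritical digraph is $P$-dense, whatever its cover. (For
Theorem~\ref{thm:oriented} alone, one may read ``$t$-dense'' as ``of potential at
most $t$'' and skip every discussion of equality.)

Suppose that $D$, with cover $Z$, is a counterexample of minimum order, and put
$V=V(D)$. Then $\rho(D)\geq P$, and $D$ is not bidirected if $\rho(D)=P$. A cover
of $\bid{K_4}$ has at least three vertices, so $\bid{K_4}$ has potential at most
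$3(10-2\lambda)+(10+\lambda)-36=P$. Hence $|V|\geq5$. Reversing all arcs gives
another minimum counterexample, so we may use directional duality.

For $R\subseteq V$, we write $w(R)$, $m(R)$ and $\rho(R)$ for the total weight, the
number of arcs and the potential of $D\ind{R}$ with the cover $Z\cap R$. We call
$R$ a {\bf $t$-set} if $4\leq|R|<|V|$ and $D\ind{R}$ is $t$-dense. When we
{\bf cover} an auxiliary digraph $W$ {\bf by} a set $Y$, its total weight $w(W)$
and its potential $\rho(W)$ are taken with respect to $Y\cap V(W)$. Note that
putting one more vertex into a cover lowers the total weight by $3\lambda$.

\begin{claim}\label{cl:extension}
Let $R$ be an inclusion-wise maximal $t$-set, and let $\phi$ be a $3$-dicolouring
of $D\ind{R}$. Then $t>10-2\lambda$. If $\phi$ is not constant on $\partial(R)$,
then $t>12-6\lambda$.
\end{claim}

\begin{proofclaim}
Build $D'$ from $D-R$ by adding a set $X=\{x_1,x_2,x_3\}$ of new vertices, pairwise
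joined by digons, together with the arc $ux_{\phi(r)}$ for each arc $ur$ of $D$ and
the arc $x_{\phi(r)}u$ for each arc $ru$ of $D$, where $r\in R$ and $u\notin R$.
Thus every arc of $D$ that is not inside $R$ has an {\bf image} in $D'$, the arcs
of $D-R$ being their own images.

Suppose that $D'$ has a $3$-dicolouring $\psi$. We may assume $\psi(x_i)=i$ for all
$i$. Colour $R$ by $\phi$ and $V\setminus R$ by $\psi$. A monochromatic directed
cycle of $D$ cannot lie inside $R$, so the images of its arcs form a monochromatic
closed directed walk of positive length in $D'$, which is impossible. Thus $D$ is
$3$-dicolourable, a contradiction.

So $D'$ contains a $4$-dicritical digraph $W$, which we cover by $Z\cup X$. It is
smaller than $D$ because $|R|\geq4$, and hence it is $P$-dense. Put
$K=V(W)\cap X$ and $k=|K|$. We have $k\geq1$ since $D-R$ is $3$-dicolourable. Let
$R'=R\cup(V(W)\setminus X)$.

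At most $k(k-1)$ arcs of $W$ are inside $K$, and each of the others is the image of
an arc of $D\ind{R'}$ that is not inside $R$. Therefore
\[
m(R')=m(R)+m(W)-k(k-1)+e
\]
for some integer $e\geq0$. If $e=0$, then $W\ind{K}=\bid{K_k}$, and taking images
is a bijection from the arcs of $D\ind{R'}$ not inside $R$ to the arcs of $W$ not
inside $K$. Setting $c_k=k(10-2\lambda)-3k(k-1)$, we get
\begin{equation}\label{eq:ext}
\rho(R')=\rho(R)+\rho(W)-c_k-3e\leq t+P-c_k-3e,
\end{equation}
where
\[
P\ <\ c_1=10-2\lambda\ <\ c_3=12-6\lambda\ <\ c_2=14-4\lambda.
\]
In particular $\rho(R')<t$. As $n(W)\geq4$, the set $R'$ strictly contains $R$, so
$R'=V$ by maximality. Since $\rho(D)\geq P$, inequality~\eqref{eq:ext} gives
$t\geq c_k+3e$.

We now exclude the case $t=c_k$. In this case $e=0$, $\rho(R)=t$ and
$\rho(W)=\rho(D)=P$. So $D\ind{R}$ and $W$ are bidirected, but $D$ is not. Take an
arc of $D$ that is in no digon. It is not inside $R$, and its image lies in a digon
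of $W$ which is not a digon of $D-R$. This digon has the form $[u,x_i]$ with
$u\in V\setminus R$, and its two arcs are the images of arcs $ur$ and $r'u$ with
$r\neq r'$. Let $\psi$ be a $3$-dicolouring of $W\setminus[u,x_i]$. As
$W\ind{K}=\bid{K_k}$, we may assume $\psi(x_j)=j$ for all $x_j\in K$. Colour $R$ by
$\phi$ and $V\setminus R$ by $\psi$. A dicolouring of a bidirected digraph has no
monochromatic arc, so the only arcs of $D$ that can be monochromatic are $ur$ and
$r'u$. They form no directed cycle, a contradiction.

Hence $t>c_k$. This proves the first assertion, and also the second one when
$k\geq2$. Finally, let $K=\{x_i\}$ and suppose that $\phi$ is not constant on
$\partial(R)$. Some arc between $R$ and $V\setminus R$ has its end in $R$ coloured
differently from $i$, and its image is not in $W$. So $e\geq1$, and
$t\geq c_1+3>12-6\lambda$.
\end{proofclaim}

\begin{claim}\label{cl:digon}
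For every $S\subsetneq V$ and all distinct $u,v\in S$, the digraph
$D\ind{S}\cup[u,v]$ is $3$-dicolourable.
\end{claim}

\begin{proofclaim}
Otherwise it contains a $4$-dicritical digraph $W$. Cover $W$ by $Z\cup\{u\}$, and
let $R=V(W)$. By minimality, $W$ is $P$-dense. We have $w(R)\leq w(W)+3\lambda$,
and $D\ind{R}$ contains $W\setminus[u,v]$, so
\[
\rho(R)\leq P+3\lambda+6=10-2\lambda.
\]
In case of equality, $W$ is bidirected and $D\ind{R}=W\setminus[u,v]$ is bidirected
too. So $R$ is a $(10-2\lambda)$-set, and a maximal such set contradicts
Claim~\ref{cl:extension}.
\end{proofclaim}

\begin{claim}\label{cl:gap}
There is no $(12-6\lambda)$-set.
\end{claim}

\begin{proofclaim}
Suppose that $R$ is a maximal one. By Lemma~\ref{lem:basic}(ii) and
Claim~\ref{cl:digon}, some $3$-dicolouring of $D\ind{R}$ gives different colours to
two vertices of $\partial(R)$. This contradicts Claim~\ref{cl:extension}.
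\end{proofclaim}

The next two claims restrict the tight arcs.

\begin{claim}\label{cl:contract}
If $xy$ is tight, then $y$ forms a digon with each of its in-neighbours other than
$x$, and $x$ forms a digon with each of its out-neighbours other than $y$.
\end{claim}

\begin{proofclaim}
By duality, it is enough to treat $y$. Suppose that $z\in N^-(y)\setminus\{x\}$ and
that $yz$ is not an arc. Let
\[
D'=(D-\{x,y\})\cup\{zz'\mid z'\in N^+(y)\setminus\{x\}\}.
\]
Suppose that $D'$ has a $3$-dicolouring. By Lemma~\ref{lem:basic}(iii), we may
assume that $N^+(x)\setminus\{y\}$ and $N^-(y)\setminus\{x\}$ both receive the
colours $1$ and $2$, with $z$ coloured $1$. Give colour $3$ to $x$ and colour $1$
to $y$. Then $D$ has a monochromatic directed cycle. It avoids $x$, so it passes
through $y$, which it enters from $z$ and leaves towards some $z'\notin\{x,z\}$.
Replacing $zy$ and $yz'$ by $zz'$ gives a monochromatic directed cycle of $D'$, a
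contradiction.

So $D'$ contains a $4$-dicritical digraph $W$, and $z\in V(W)$ because $W$ is not a
subdigraph of $D$. Cover $W$ by $Z\cup\{z\}$, and let $R=V(W)\cup\{y\}$. For each
arc $zz'$ of $W$ missing from $D$, the digraph $D\ind{R}$ has the arc $yz'$, and it
also has the arc $zy$. Hence $m(R)\geq m(W)+1$. As
$w(R)\leq w(W)+3\lambda+(10+\lambda)$ and $\lambda<\frac15$, we obtain
\[
\rho(R)\leq P+(10+4\lambda)-3=11-\lambda<12-6\lambda.
\]
Since $x\notin R$, this contradicts Claim~\ref{cl:gap}.
\end{proofclaim}

\begin{claim}\label{cl:two}
No vertex is the head of two tight arcs, and no vertex is the tail of two tight
arcs.
\end{claim}

\begin{proofclaim}
By duality, suppose that $xy$ and $zy$ are distinct tight arcs. Write
$N^-(y)=\{x,z,v\}$ and $N^+(x)=\{y,p,q\}$. By Claim~\ref{cl:contract}, applied to
both arcs, $D$ contains the digons $[y,x]$, $[y,z]$, $[y,v]$, $[x,p]$ and $[x,q]$.

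If $\{p,q\}=\{z,v\}$, then $D\ind{\{x,y,z,v\}}\cup[z,v]$ is $\bid{K_4}$. If the two
pairs share exactly one vertex, then by Lemma~\ref{lem:basic}(iii) their other two
vertices get the same colour in every $3$-dicolouring of $D-\{x,y\}$. Both cases
contradict Claim~\ref{cl:digon}, so $p,q,z,v$ are distinct. Let
\[
D'=(D-\{x,y,z\})\cup[v,p]\cup[v,q].
\]
The vertex $z$ has at most two out-neighbours in $D-\{x,y\}$. So a $3$-dicolouring
of $D'$ would yield one of $D-\{x,y\}$ in which the colour of $v$ is on neither $p$
nor $q$, against Lemma~\ref{lem:basic}(iii). Thus $D'$ contains a $4$-dicritical
digraph $W$, and $v,p,q\in V(W)$ by Claim~\ref{cl:digon}.

Let $R=V(W)\cup\{x,y\}$. The digraph $D\ind{R}$ contains
$W\setminus([v,p]\cup[v,q])$ and the four digons $[x,p]$, $[x,q]$, $[x,y]$,
$[y,v]$. Hence $m(R)\geq m(W)+4$. We choose the cover of $W$ according to $x$.
\begin{itemize}
\item If $x\notin Z$, then $p,q,y\in Z$, and we cover $W$ by $Z$. Then
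$w(R)-w(W)=w(x)+w(y)$.
\item If $x\in Z$, we cover $W$ by $Z\cup\{v\}$. Then $v$ has weight $w(x)$ in $W$,
so $w(R)-w(W)=w(y)+w(v)$.
\end{itemize}
The two ends of a digon of $D$ have total weight at most $20-\lambda$, so in both
cases
\[
\rho(R)\leq P+(20-\lambda)-12=12-6\lambda.
\]
In case of equality, $W$ is bidirected and $D\ind{R}$ has no arcs besides those
listed above, so it is bidirected. Since $z\notin R$, this contradicts
Claim~\ref{cl:gap}.
\end{proofclaim}

We finish by discharging. Each vertex $v$ starts with an {\bf in-charge}
$w(v)-3d^-(v)$ and an {\bf out-charge} $w(v)-3d^+(v)$. These charges add up to
$2\rho(D)$. Define
\[
s(v)=3-\frac{w(v)}{4}=
\begin{cases}\frac{1+\lambda}{2}&\text{if }v\in Z,\\[2pt]
\frac{2-\lambda}{4}&\text{if }v\notin Z,\end{cases}
\]
and note that $s(v)\geq\frac{2-\lambda}{4}$ for every $v$. Along each arc $xy$ we
apply the following rules.
\begin{itemize}
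\item[(R1)] If $d^-(y)=3$ and $d^+(x)\geq4$, move $s(x)$ from the in-charge of $y$
to the out-charge of $x$.
\item[(R2)] If $d^+(x)=3$ and $d^-(y)\geq4$, move $s(y)$ from the out-charge of $x$
to the in-charge of $y$.
\end{itemize}

Let us check that the in-charge of every vertex $y$ ends up non-positive. If
$d=d^-(y)\geq4$, then it ends up at most
$w(y)-3d+d\,s(y)=w(y)\left(1-\frac d4\right)\leq0$.

Now let $d^-(y)=3$. The in-charge of $y$ starts at $1-2\lambda$ if $y\in Z$ and at
$1+\lambda$ otherwise. It receives nothing, and it loses $s(x)$ for each arc $xy$
that is not tight. If no tight arc enters $y$, then it loses at least
$\frac34(2-\lambda)\geq1+\lambda$. Otherwise, by Claim~\ref{cl:two}, exactly two
arcs entering $y$ are not tight, and by Claim~\ref{cl:contract} their tails form
digons with $y$. If $y\notin Z$, then both tails are in $Z$ and the loss is
$1+\lambda$. If $y\in Z$, then the loss is at least
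$\frac{2-\lambda}{2}\geq1-2\lambda$.

By duality, all out-charges end up non-positive as well. Therefore
$\rho(D)\leq0<P$, which contradicts the choice of $D$ and completes the proof of
Theorem~\ref{thm:potential}.\qed

\section{Packings and the \texorpdfstring{$4$}{4}-Ore digraphs}\label{sec:packing}

Following~\cite{HPR}, let $T(D)$ be the largest value of $d+2t$ over all families
of $d$ digons and $t$ copies of $\bid{K_3}$ in $D$ that are pairwise
vertex-disjoint. In that paper, Theorem~\ref{thm:HPR} is derived from a bound on
\[
\rho_{\epsilon,\delta}(D)=\left(\frac{10}{3}+\epsilon\right)n(D)-m(D)-\delta T(D),
\]
where $\epsilon\geq0$, $\delta\geq6\epsilon$ and $3\delta-\epsilon\leq\frac13$.
These conditions force $\epsilon\leq\frac1{51}$, so the next statement
contains~\cite[Theorem~8(ii)]{HPR}.

\begin{corollary}\label{cor:packing}
Let $0\leq\epsilon\leq\frac1{15}$ and $\delta\geq6\epsilon$. Every $4$-dicritical
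digraph $D$ that is not $4$-Ore satisfies $\rho_{\epsilon,\delta}(D)\leq1$.
\end{corollary}

\begin{proof}
The vertices of a maximal family of disjoint digons form a cover, so
$\tau(D)\leq2T(D)$. Corollaries~\ref{cor:tau} and~\ref{cor:ore} then give
\[
m(D)\geq\tfrac{17}{5}n(D)-\tfrac25T(D)-1
\qquad\text{and}\qquad
m(D)\geq\tfrac{10}{3}n(D)-1.
\]
Adding these inequalities with coefficients $15\epsilon$ and $1-15\epsilon$, we get
$m(D)\geq(\frac{10}{3}+\epsilon)n(D)-6\epsilon T(D)-1$.
\end{proof}

If $D$ is $4$-Ore of order $n$, then
$\rho_{\epsilon,\delta}(D)=\frac43+\epsilon n-\delta T(D)$. For $\delta>0$,
part~(i) of Theorem~8 in the arXiv version of~\cite{HPR} therefore amounts to the
inequality $T(D)\geq\frac23(n-1)$. This inequality does not always hold. We give a
counterexample, and a valid bound which follows from the induction used
in~\cite{HPR}.

\begin{proposition}\label{prop:ore}
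There is a $4$-Ore digraph $D$ with $n(D)=19$ and $T(D)\leq11$. On the other hand,
every $4$-Ore digraph $D\neq\bid{K_4}$ satisfies $T(D)\geq\frac{n(D)+5}{3}$.
\end{proposition}

\begin{proof}
Start from the complete graph on $\{u_1,v_1,u_2,v_2\}$. For $i=1,2$, delete the
edge $u_iv_i$, and add a triangle $a_ib_ic_i$ and the edges $u_ia_i$, $u_ib_i$,
$v_ic_i$. The resulting graph $H$ is $4$-Ore and has $10$ vertices. Its triangles
are $a_ib_ic_i$ and $a_ib_iu_i$ for $i=1,2$, so they all meet $\{a_1,a_2\}$ and
avoid $v_1$. Let $G$ be an Ore-composition of two copies of $H$ with split vertex
$v_1$. Then $n(G)=19$, and each triangle of $G$ is a triangle of one of the two
copies, so $G$ has at most four disjoint triangles. Any disjoint family of $d$
edges and $t$ triangles of $G$ thus satisfies $2(d+2t)=(2d+3t)+t\leq23$. Hence
$T(\bid{G})\leq11$.

For the second statement, we prove along with it, by induction, that
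$T(D-\{v\})\geq\frac{n(D)+2}{3}$ for every $4$-Ore digraph $D$ and every vertex
$v$. This is true for $\bid{K_4}$. Any other $4$-Ore digraph $D$ is composed of two
smaller ones $D_1$ and $D_2$, with $n(D)=n(D_1)+n(D_2)-1$, and it contains disjoint
copies of $D_1-\{x\}$ and $D_2-\{z\}$ for some vertices $x$ and $z$. So
$T(D)\geq\frac{n(D_1)+2}{3}+\frac{n(D_2)+2}{3}=\frac{n(D)+5}{3}$. Deleting a vertex
from a disjoint family at worst destroys one digon or turns one $\bid{K_3}$ into a
digon. Hence $T(D-\{v\})\geq T(D)-1\geq\frac{n(D)+2}{3}$.
\end{proof}

For $\delta\geq6\epsilon$, Proposition~\ref{prop:ore} gives
$\rho_{\epsilon,\delta}(D)\leq\frac43+7\epsilon-4\delta$ for every $4$-Ore digraph
$D\neq\bid{K_4}$. Together with
$\rho_{\epsilon,\delta}(\bid{K_4})=\frac43+4\epsilon-2\delta$, this is all that the
rest of~\cite{HPR} takes from part~(i), so the error is harmless there.

\end{document}
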